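\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sb}{\mathbb S}
\newcommand{\DD}{\mathbb D}
\newcommand{\pD}{{}^{p}\!D}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Nc}{\mathcal N}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\td}{tr.deg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ecl}{ecl}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\supp}{supp}

\begin{document}

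\title[Involutions with increasing exponential]{Involutions with increasing exponential on Zilber fields of every cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Zilber field has an involution on whose fixed field the exponential function is increasing. Involutions were previously known in cardinality up to the continuum, and without monotonicity. We also show that every uncountable real closed field is the fixed field of an involution of a Zilber field.

The main ingredient is a theorem on the classical exponential: every rotund subvariety of $\C^n\times(\C^\times)^n$ has a point $(z,w)$ with $|w_j|=|e^{z_j}|$ for all $j$. Thus exponential-algebraic closedness holds modulo the unit circle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Zilber field $K_E$ is an algebraically closed field $K$ with a homomorphism $E:(K,+)\to(K^\times,\cdot)$ subject to a list of axioms. Some of these are known for $\C_{\exp}$, while others, such as the statement of Schanuel's Conjecture, are only expected to hold there. There is exactly one Zilber field of each uncountable cardinality \cite{Z,BK}, and Zilber conjectured that the one of cardinality $2^{\aleph_0}$, called $\mathbb B$, is isomorphic to $\C_{\exp}$.

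Complex conjugation provides a test for this conjecture. It is an \emph{involution} of $\C_{\exp}$, that is, a field automorphism of order two commuting with the exponential, and the exponential is increasing on its fixed field. The existence of an involution of $\mathbb B$ was raised as a problem in \cite{KMO}, and the further request that $E$ be increasing on the fixed field is recorded in \cite[\S1]{M}.

Mantova \cite{M} constructed involutions on the Zilber fields of cardinality at most $2^{\aleph_0}$. His method needs a second-countable fixed field, and it gives an exponential which is not monotone. His examples with monotone exponential satisfy the closedness axiom (SEC) only in a weak form concerning curves \cite[\S12.2]{M}. Shkop \cite{Sh} found countable real closed subfields of Zilber fields on which $E$ is increasing, but these do not come with an involution. We remove the bound on the cardinality and obtain monotonicity at the same time.

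\begin{thm}\label{thm:main}
Every Zilber field $K_E$ has an involution $\sigma$ such that $E$ restricts to an isomorphism of ordered groups $(K^\sigma,+)\to(K^\sigma_{>0},\cdot)$.
\end{thm}

If monotonicity is not required, the fixed field can be prescribed. The next statement removes second-countability from \cite[Thm.~1.2]{M}, which already covers the countable fields of infinite transcendence degree.

\begin{thm}\label{thm:any}
Let $R$ be an uncountable real closed field, let $K=R(i)$, and let $\omega\in R$ be transcendental. There is a function $E$ commuting with the conjugation of $K$ over $R$ such that $K_E$ is a Zilber field and $\ker E=i\omega\Z$.
\end{thm}

The difficulty in Theorem~\ref{thm:main} is to solve every rotund system of equations compatibly with the order. We reduce this to a problem over $\C$. Write $\Log w=(\log|w_1|,\dots,\log|w_n|)$.

\begin{thm}\label{thm:circle}
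Let $V\subset\C^n\times(\C^\times)^n$ be a rotund variety, and let $u:V\to\R^n$ be continuous and bounded. Then the points at which $\Re z-\Log w=u(z,w)$ are Zariski dense in $V$. In particular, $V$ has a point with $|w_j|=|e^{z_j}|$ for all $j$.
\end{thm}

The exponential-algebraic closedness conjecture asks for $w_j=e^{z_j}$ when $V$ is also free. It is open (see the overview in \cite{As}), with special cases proved in \cite{BM,G,MM} among others. The results closest to Theorem~\ref{thm:circle} are due to Kirby \cite{K3}, who solves all rotund systems modulo a \emph{dense} subgroup of $\C^\times$, and to Gallinaro \cite{G}, who uses amoebas to treat products of a linear space and a subvariety of the torus.

\subsection*{Structure of the paper}

Section~\ref{sec:def} fixes the terminology. Section~\ref{sec:cons} describes the construction, which follows the plan of \cite{M}, and Section~\ref{sec:limits} discusses what monotonicity forces and what remains open. The axioms are checked in Sections~\ref{sec:facts} and~\ref{sec:ccp}.

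Section~\ref{sec:geom} proves Theorem~\ref{thm:circle} and can be read independently. Section~\ref{sec:order} uses it to find solutions that respect the order. Theorems~\ref{thm:main} and~\ref{thm:any} are deduced in Section~\ref{sec:proof}, and Section~\ref{sec:further} counts the involutions.

\section{Definitions and axioms}\label{sec:def}

\subsection{Definitions}

Fields have characteristic zero, and varieties are absolutely irreducible. Let $\G=\G_a\times\G_m$, with group law $\oplus$. A point of $\G^n$ is written $(z,w)$. For $a\in\Z^n$ we put $a\cdot z=\sum a_jz_j$ and $w^a=\prod w_j^{a_j}$. In this way the rows of an integer $k\times n$ matrix $M$ define a homomorphism $\G^n\to\G^k$. We write $M\cdot V$ for the Zariski closure of the image of $V$.

\begin{defn}
A variety $V\subset\G^n$ is \emph{rotund} if $\dim M\cdot V\ge\rank M$ for all $M$. It is \emph{free} if $a\cdot z$ and $w^a$ are non-constant on $V$ for all $a\ne0$. It is \emph{perfectly rotund} if it is free, $\dim V=n$, and $\dim M\cdot V>\rank M$ whenever $0<\rank M<n$.
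\end{defn}

Now let $K$ be algebraically closed, let $D\subset K$ be a $\Q$-subspace, and let $E:D\to K^\times$ be a homomorphism. A \emph{solution} of $V$ is a point $(z,E(z))\in V$.

\begin{defn}
A variety $V$ is \emph{solved} if it has an infinite sequence of solutions $p_1,p_2,\dots$ which are independent generic points of $V$ over some finitely generated field of definition $k\subset K$.
\end{defn}

If $k'\supset k$ is another finitely generated subfield, the transcendence degree of $k'(p_1,\dots,p_j)$ over $k(p_1,\dots,p_j)$ is eventually constant. Hence a tail of the sequence is independent and generic over $k'$ (cf.\ \cite[Prop.~5.3]{M}). In particular, the translate of a solved variety by a point $(d,E(d))$ is solved.

\subsection{Predimension}

We write $\spn z$ for the $\Q$-span of the entries of $z$. For a subspace $A\subset D$, let $F(A)$ be the algebraic closure of $\Q(A,E(A))$. When $(A+B)/A$ has finite dimension, put
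\[
\delta(B/A)=\td\bigl(F(A+B)/F(A)\bigr)-\dim_\Q (A+B)/A,\qquad \delta(B)=\delta(B/0).
\]
This function is additive in towers and satisfies $\delta(B/A)\le\delta(B/A\cap B)$.

We say that $A$ is \emph{strong} in $D$, written $A\le D$, if $\delta(B/A)\ge0$ for all such $B\subset D$. The relation $\le$ is transitive and passes to unions of chains. If $0\le D$, every finite-dimensional subspace lies in a finite-dimensional strong one, obtained by minimising $\delta$.

For $A\le D$, a \emph{null extension} of $A$ is a subspace $B\supset A$, of finite dimension over $A$, with $\delta(B/A)=0$. Null extensions are again strong. We denote their union by $\cl_D(A)$.

\begin{lem}\label{lem:null}
Let $A\subset C$ be strong in $D$, and let $B$ be a null extension of $A$. Then $\delta(B\cap C/A)=\delta(B/C)=0$. Consequently $\cl_D(A)\subset\cl_D(C)$.
\end{lem}

\begin{proof}
We have $0\le\delta(B/C)\le\delta(B/B\cap C)=-\delta(B\cap C/A)\le0$.
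\end{proof}

When $D=K$ and $A$ is strong, $\cl_K(A)$ is the exponential-algebraic closure $\ecl(A)$. The operator $\ecl$ is a pregeometry, and its dimension is the \emph{exponential transcendence degree} \cite{Z,K1}.

\subsection{Zilber's axioms}

A \emph{Zilber field} is an algebraically closed field $K$ with a surjective homomorphism $E:K\to K^\times$ whose kernel is infinite cyclic, such that:
\begin{enumerate}
\item[(SP)] $\delta(B)\ge0$ for every finite-dimensional $B\subset K$;
\item[(SEC)] every free rotund $V\subset\G^n$ of dimension $n$ has a solution which is generic over any given finitely generated field of definition;
\item[(CCP)] $\ecl(X)$ is countable for every finite $X\subset K$.
\end{enumerate}
This is the formulation of \cite[\S2]{K2}. Imposing (SEC) in all dimensions, as in \cite{M}, gives the same class, by the usual reduction with generic hyperplanes.

\begin{fact}[\cite{Z,BK}; see also \cite{K2}]\label{fact:cat}
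Two Zilber fields with the same exponential transcendence degree are isomorphic. So are two Zilber fields of the same uncountable cardinality.
\end{fact}

\section{The construction}\label{sec:cons}

\subsection{Commuting with $\sigma$}

For a real closed field $R$, let $\sigma$ be the conjugation of $R(i)$. We use $\Re$, $\Im$, $|\cdot|$ and the unit circle $\Sb^1$ with their usual meanings, and apply them coordinatewise to tuples.

\begin{defn}
A \emph{stage} consists of a real closed field $R$, a $\sigma$-invariant $\Q$-subspace $D$ of $K=R(i)$, and a homomorphism $E:D\to K^\times$ commuting with $\sigma$, such that $K=F(D)$ and $\ker E=i\omega\Z$ for a transcendental $\omega\in R$.

The stage is \emph{ordered} if $E$ is strictly increasing on $D\cap R$. It is \emph{full} if $D=K$ and $E(D)=K^\times$. It is \emph{closed} if it is full and every perfectly rotund variety over $K$ is solved.
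\end{defn}

In any stage $E(D\cap R)\subset R_{>0}$ and $E(D\cap iR)\subset\Sb^1$. Hence in a full ordered stage $E$ is an isomorphism of ordered groups $R\to R_{>0}$. Note also that $V$ is solved if and only if its conjugate $V^\sigma$ is.

The \emph{initial stage} has $R$ real closed and algebraic over $\Q(\omega)$, $D=i\omega\Q$, and $E(i\omega p/q)=\zeta_q^p$ for a coherent system of primitive roots of unity. It is ordered, because $D\cap R=0$.

To extend a stage, take a real closed field $R'\supset R$ and finitely many pairs $(u_k,v_k)$, each either \emph{real} (in $R'\times R'_{>0}$) or \emph{imaginary} (in $iR'\times\Sb^1$). Assume that the $u_k$ are linearly independent over $D$, and that the $v_k$ are multiplicatively independent over $E(D)$. Extend $E$ to $D'=D+\spn u$ by sending the elements $u_k/q$ to a coherent system of roots of $v_k$, chosen positive for the real pairs. With $K'=F(D')$ this gives a stage with the same kernel, and we say that the pairs have been \emph{adjoined}. If $(u,v)$ now lists only the real pairs, the new stage is ordered exactly when
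\begin{equation}\label{eq:order}
\sgn(a\cdot u-d)=\sgn(v^a-E(d))\quad\text{for all integer vectors $a$ and all $d\in D\cap R$.}
\end{equation}

\subsection{An induction}\label{sub:ind}

We use four operations. The first two, alternative (a) of the last, and the rule of adding solutions only when they are missing are taken from \cite[\S3]{M}.

\begin{description}
\item[\textsc{domain}] Given $u\in(R\cup iR)\setminus D$, adjoin a pair $(u,v)$ with $v$ transcendental over $K$.
\item[\textsc{image}] Given $v\in(R_{>0}\cup\Sb^1)\setminus E(D)$, adjoin a pair $(u,v)$ with $u$ transcendental over $K$.
\item[\textsc{trans}] Adjoin a real pair $(u,v)$ which is algebraically independent over $K$.
\item[\textsc{sol}] This applies only to a full stage and a perfectly rotund $V\subset\G^n$ over $K$ which is \emph{not solved}. Take a generic point $p=(z,w)$ of $V$ over $K$ of one of the following kinds.
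\begin{enumerate}
\item[(a)] $\td(K(p,\sigma p)/K)=2n$. Adjoin the $2n$ pairs $(\Re z_j,|w_j|)$ and $(i\Im z_j,w_j/|w_j|)$.
\item[(b)] $\Re z\in R^n$ and $|w|=E(\Re z)$. Adjoin the $n$ pairs $(i\Im z_j,w_j/|w_j|)$.
\end{enumerate}
\end{description}

The independence needed for adjoining holds in \textsc{image} because $E(D)$ is divisible and contains the roots of unity. It holds in \textsc{sol} because $V\times V^\sigma$ and $V$ are free. In both alternatives $p$ becomes a solution of $V$.

A \emph{tower} is a well-ordered chain of stages $(R_\alpha,D_\alpha,E_\alpha)_{\alpha\le\lambda}$ which starts at an initial stage, applies one operation at each successor, and takes unions at limits. We write $K_\alpha=R_\alpha(i)$.

Provided the operations can be performed, we \emph{close} a tower as follows. Applying \textsc{domain} and \textsc{image} to all the elements of the top stage that need it, and repeating this countably many times, makes the top full. Next run through the perfectly rotund varieties over the top stage. For each one that is not solved when its turn comes, apply \textsc{sol} and make the top full again. Repeat this run countably many times.

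Every perfectly rotund variety over the resulting stage has either been found to be solved, or has received infinitely many independent generic solutions. So this stage is closed. The procedure does not use \textsc{trans} and does not increase the cardinality.

The construction alternates \textsc{trans} with closing. At limits nothing more is needed, since a union of a chain of closed stages is closed.

\section{Restrictions imposed by the order}\label{sec:limits}

The construction in \cite{M} uses only solutions of kind (a). For Theorem~\ref{thm:main} these cannot suffice. On the perfectly rotund curve $w=(1-z)/(1+z)$, the numbers $\Re z$ and $|w|-1$ have opposite signs. If $E$ is increasing on the fixed field, every solution of this curve is therefore purely imaginary.

We do not claim that the fixed field in Theorem~\ref{thm:main} can be archimedean. If it were, we could embed it in $\R$, and there we would have $E(x)=b^x$ for some $b>1$. By (SP) the numbers $\log_bp$, for $p$ prime, would be algebraically independent. So would the ratios $\log p/\log2$ for odd $p$, and to our knowledge this case of Schanuel's Conjecture is open.

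Finally, Theorem~\ref{thm:main} makes $E$ continuous on $K^\sigma$, and $|E|$ continuous on $K$. We do not obtain continuity of $E$ on the imaginary axis, and that question remains open.

\section{Some facts about towers}\label{sec:facts}

\begin{prop}\label{prop:sp}
In a tower, $D_\alpha\le D_\beta$ for $\alpha\le\beta$, and every stage satisfies (SP). If the top is full, the elements $u$ adjoined by \textsc{trans} form an exponential transcendence basis.
\end{prop}

\begin{proof}
Consider a step from $D$ to $D'$. For \textsc{domain}, \textsc{image} and \textsc{trans}, the space $D'/D$ has dimension one, and $\delta(D'/D)$ is $0$, $0$ and $1$ respectively. For \textsc{sol} we have
\begin{equation}\label{eq:delta}
\delta(\spn{Mz}/D)=\dim M\cdot V-\rank M .
\end{equation}
Hence $D$ is strong in $Z=D+\spn z$, and $\delta(Z/D)=0$. In case (b), $D'=Z$. In case (a), $D'=Z+\spn{\sigma z}$ and $\sigma p$ is generic in $V^\sigma$ over $F(Z)$, so the same argument gives $Z\le D'$ and $\delta(D'/Z)=0$. Since $0\le D_0$, the first assertion follows by induction.

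For the second, $D_0\subset\ecl(\emptyset)$, and every step other than \textsc{trans} stays inside $\ecl(D)$. In a step \textsc{trans}, every $B\supset D'$ of finite dimension over $D$ has $\delta(B/D)\ge1$, so $u\notin\ecl(D)$.
\end{proof}

The next lemma sharpens \cite[Thm.~9.1]{M}. Mantova suggested at the end of \cite{M} that such a statement would lift the bound on the cardinality. The case $n=1$ appears there and is credited to Monge.

\begin{lem}\label{lem:diag}
Let $D\subset D'$ be a step \textsc{sol}, and let $Z=D+\spn z$. Every null extension $B\ne D$ of $D$ inside $D'$ contains $Z$ or $\sigma Z$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:null}, \eqref{eq:delta} and perfect rotundity, $B\cap Z$ is $D$ or $Z$. This settles case (b).

In case (a), suppose that $B\cap Z=B\cap\sigma Z=D$. We have $\delta(B/Z)=0$ and $B\not\subset Z$, so perfect rotundity of $V^\sigma$ gives $B+Z=D'$. Likewise $B+\sigma Z=D'$. Thus $B=D+\spn{Nz+P\sigma z}$ for two non-singular integer $n\times n$ matrices $N$ and $P$.

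As $\delta(B/D)=0$, the Zariski closure $Y$ of $N\cdot V\oplus P\cdot V^\sigma$ has dimension $n$. Hence $Y=g\oplus P\cdot V^\sigma$ for every $g\in N\cdot V$. So $N\cdot V$ lies in a coset of the stabiliser of $Y$, which has dimension at most $n$. It follows that $N\cdot V$ is a coset of a connected algebraic subgroup of dimension $n$. Such a subgroup is $L\times T$, with $L\subset\G_a^n$ linear and $T\subset\G_m^n$ a torus. But $N\cdot V$ is free. This forces $T=\G_m^n$, hence $L=0$, which contradicts freeness again.
\end{proof}

The following reduction is standard; compare \cite[\S5]{M}.

\begin{prop}\label{prop:sec}
A closed stage satisfying (SP) satisfies (SEC).
\end{prop}

\begin{proof}
We prove a stronger statement by induction on $n$. Let $A\le K$ be finite-dimensional and contain the kernel. Let $V\subset\G^n$ be rotund, of dimension $n$, and defined over $F(A)$. Assume that no equation $a\cdot z=d$ or $w^a=E(d)$, with $a\ne0$ and $d\in A$, holds identically on $V$. We claim that $V$ has a solution generic over $F(A)$.

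Suppose first that $\dim M\cdot V=\rank M=k$ for some $M$, with $0<k<n$. After a change of coordinates in $\mathrm{GL}_n(\Z)$, the projection $V_1$ of $V$ to $\G^k$ has dimension $k$. By induction it has a solution $p_1=(z_1,E(z_1))$ generic over $F(A)$. Then $A_1=A+\spn{z_1}$ is a null extension of $A$, so it is strong.

Complete $p_1$ to a generic point $(p_1,p_2)$ of $V$ over $F(A)$ in some extension field, and let $V_2$ be the locus of $p_2$ over $F(A_1)$. By additivity of transcendence degree, $V_2$ is rotund of dimension $n-k$. A forbidden equation for $V_2$ over $A_1$ would give one for $V$ over $A$ after clearing denominators. So $V_2$ has a solution generic over $F(A_1)$, and appending it to $p_1$ proves the claim.

Suppose now that there is no such $M$. If $V$ is free, it is perfectly rotund, hence solved, and we are done. Otherwise $\dim M\cdot V=1$ for some $M$ of rank one, so $n=1$. Then $V$ is $\{c\}\times\G_m$ or $\G_a\times\{c\}$. It has a solution $(z,E(z))$ because the stage is full. We have $z\notin A$ by assumption, so $\delta(\spn z/A)\ge0$ says that this solution is generic.
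\end{proof}

\section{Preserving CCP}\label{sec:ccp}

\begin{prop}\label{prop:ccp}
In a tower, $\cl_{D_\beta}(A)$ is countable for every $\beta$ and every finite-dimensional $A\le D_\beta$. In particular, the top satisfies (CCP) if it is full.
\end{prop}

\begin{proof}
We use induction on $\beta$. The space $D_0$ is countable.

\emph{Successors} (cf.\ \cite[Prop.~6.2]{M}). Let $y$ be a basis of $D_{\beta+1}$ over $D_\beta$. Choose a finite-dimensional $A_1\subset D_\beta$ with $\delta(\spn y/A_1)=\delta(\spn y/D_\beta)$. By Lemma~\ref{lem:null} we may enlarge $A\le D_{\beta+1}$ so that it contains $A_1+\spn y$. Every finite-dimensional $B$ between $A$ and $D_{\beta+1}$ then satisfies
\[
B=(B\cap D_\beta)+\spn y,\qquad \delta(B)=\delta(B\cap D_\beta)+\delta(\spn y/D_\beta).
\]
Therefore $A\cap D_\beta\le D_\beta$, and $\cl_{D_{\beta+1}}(A)=\cl_{D_\beta}(A\cap D_\beta)+\spn y$ is countable.

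\emph{Limits.} Every null extension is reached by a finite chain of minimal proper null extensions. So it suffices to show that each finite-dimensional $A\le D_\beta$ has only countably many minimal proper null extensions $B$. Fix $\gamma<\beta$ with $A\subset D_\gamma$. By induction, each $D_\alpha$ with $\gamma\le\alpha<\beta$ contains only countably many of them.

Let $B\not\subset D_\gamma$. By Lemma~\ref{lem:null} and minimality, there is $\alpha\ge\gamma$ with
\[
B\cap D_\alpha=A,\qquad B\subset D_{\alpha+1},\qquad\delta(B/D_\alpha)=0.
\]
For any basis $b$ of $B$ over $A$, the point $(b,E(b))$ thus has the same transcendence degree over $K_\alpha$ as over $F(A)$. Hence its locus $W$ over $K_\alpha$ is defined over the countable field $F(A)$.

The operation at $\alpha$ is not \textsc{trans}, because $\delta(B/D_\alpha)=0$. If it is \textsc{domain} or \textsc{image}, then $b$ is a single element, and $b$ or $E(b)$ lies in $K_\alpha$, hence in $F(A)$. The kernel is countable, so there are only countably many such $B$.

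Suppose the operation is \textsc{sol}, applied to $V$. By Lemma~\ref{lem:diag}, $D_\alpha+B$ contains $Z$ or $\sigma Z$. Say it contains $Z$, the other case being symmetric. Then $B\cap Z\ne A$, so $B\subset Z$ by Lemma~\ref{lem:null} and minimality. We may therefore choose $b=z+d$ with $d\in D_\alpha^n$. With this choice, $W$ is the translate by $(d,E(d))$ of $V$, or of $V^\sigma$ in the symmetric case.

For fixed $W$, let $I_W$ be the set of the ordinals $\alpha$ that arise in this way. Each $\alpha\in I_W$ provides a solution of $W$ in $K_{\alpha+1}$ which is generic over $K_\alpha$. If some $\alpha\in I_W$ had infinitely many predecessors in $I_W$, then $W$ would be solved at stage $\alpha$. So would $V$, and \textsc{sol} could not have been applied. Thus $I_W$ is countable.

There are countably many $W$. Hence all the remaining $B$ lie in countably many of the spaces $D_{\alpha+1}$, and each of these contains only countably many $B$.
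\end{proof}

\section{Real parts and moduli on rotund varieties}\label{sec:geom}

Put $\eta_j=dz_j-dw_j/w_j$. We use rotundity only through the following well-known consequence of Ax's theorem (cf.\ \cite{K3}).

\begin{lem}\label{lem:ax}
If $V\subset\G^n$ is rotund, over any algebraically closed field $K$, then $\eta_1,\dots,\eta_n$ are linearly independent at the generic point of $V$.
\end{lem}

\begin{proof}
Let $\Delta$ be the $K(V)$-space of the $K$-derivations of $K(V)$ annihilated by all the $\eta_j$. Let $r$ be its dimension and $C$ its field of constants. Let $k$ be the rank of the group of those $a\in\Z^n$ with $a\cdot z\in C$. For such $a$ also $w^a\in C$, so $\td(C/K)\ge k$ by rotundity.

By \cite[Thm.~3]{Ax}, $\td(K(V)/C)$ is at least the linear dimension $n-k$ of $z$ modulo $C$, plus the rank of the matrix $(\partial z_j)_{\partial\in\Delta,\,j\le n}$. This rank is $r$, since an element of $\Delta$ that kills $z$ also kills $w$. Thus $\dim V-r\ge n$, and $\dim V-r$ is the rank of the $\eta_j$.
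\end{proof}

For the rest of the section we work over $\C$. A \emph{nondegenerate variety} is a smooth quasi-projective variety $X$, of dimension $d$, with a morphism $(z,w):X\to\G^n$ such that $\eta_1,\dots,\eta_n$ are linearly independent at every point. We put
\[
\mu=\Re z-\Log w:X\to\R^n.
\]
By Lemma~\ref{lem:ax}, every non-empty Zariski open subset of a rotund variety contains a nondegenerate one. So Theorem~\ref{thm:circle} follows from the next statement.

\begin{thm}\label{thm:geom}
If $X$ is nondegenerate and $u:X\to\R^n$ is continuous and bounded, then $\mu(p)=u(p)$ for some $p\in X$.
\end{thm}

The map $\mu$ is not proper, and its behaviour at infinity is hard to control directly. We study instead the single functions $a\cdot\mu$, for $a\in\R^n$. The more generic $a$ is, the more cohomology of $X$ is captured by the sublevel sets of $a\cdot\mu$. All cohomology has rational coefficients.

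\begin{prop}\label{prop:lef}
Let $X$ be nondegenerate and $m\ge1$. There is a countable union $S_m$ of algebraic subsets of $\C^n$, each of dimension less than $m$, such that
\[
H^j(X,\{a\cdot\mu<c\})=0\qquad\text{for all }a\in\R^n\setminus S_m,\ c\in\R,\ j<m.
\]
\end{prop}

We first deduce the theorem, and then prove the proposition in Subsections~\ref{sub:radon} and~\ref{sub:morse}. The map $\mu$ is definable in the o-minimal structure $\R_{\exp}$ \cite{W}. We use two facts on such structures \cite[Ch.~8, 9]{vdD}: definable sets can be triangulated compatibly with finitely many definable subsets, and a continuous definable map is a trivial fibration over each piece of some finite definable partition of its target.

\subsection{The sphere of directions}

The incidence set below is modelled on the one used by Agrachev for systems of quadratic inequalities; see \cite{AL}.

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
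Let $\|u\|\le r$, let $\Sb^{n-1}\subset\R^n$ be the unit sphere, and put
\[
I=\{(p,a)\in X\times\Sb^{n-1}: a\cdot\mu(p)\ge-r\}.
\]
We claim that $H_c^{2d}(I)=0$. Triangulate the sphere so that $I$ is trivial over each open simplex $C$, and let $e=\dim C$. The cone $\R_{>0}C$ has dimension $e+1$, while $S_{e+1}\cap\R^n$ is a countable union of real algebraic sets of dimension at most $e$. By Baire's theorem, some $a\in C$ has a positive multiple outside $S_{e+1}$. For the fibre $I_a\subset X$, duality in the oriented manifold $X$ and Proposition~\ref{prop:lef} give
\[
H_c^{2d}(C\times I_a)\cong H_c^{2d-e}(I_a)\cong H_e(X,X\setminus I_a)=0 .
\]
The claim follows from the long exact sequences of the filtration of $I$ by the preimages of the skeleta.

Suppose that $\mu-u$ never vanishes. The set $I'$ defined by $a\cdot(\mu(p)-u(p))\ge0$ is closed in $I$. Both $I$ and $I'$ are proper over $X$, and the fibres of $I'\to X$ are closed hemispheres. Hence the composite
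\[
H_c^{2d}(X)\to H_c^{2d}(I)\to H_c^{2d}(I')
\]
is an isomorphism. This is impossible, as $H_c^{2d}(X)=\Q$ and the middle group is zero.
\end{proof}

\subsection{An algebraic estimate}\label{sub:radon}

We work with bounded constructible complexes of sheaves, and write $\DD$ for Verdier duality. Recall that $\mathcal F\in\pD^{\le k}$ if $\dim\supp\Hc^j\mathcal F\le k-j$ for all $j$, where $\dim\emptyset=-\infty$. Also, $\mathcal F\in\pD^{\ge k}$ if $\DD\mathcal F\in\pD^{\le-k}$. A complex supported at one point lies in $\pD^{\ge k}$ exactly when it has no cohomology in degrees below $k$.

\begin{fact}\label{fact:perv}
Let $\mathcal F\in\pD^{\ge k}$.
\begin{enumerate}
\item If $q$ is smooth of relative dimension $e$, then $q^*\mathcal F\in\pD^{\ge k+e}$.
\item If $\pi$ is an affine morphism, then $R\pi_!\mathcal F\in\pD^{\ge k}$.
\item If $\mathcal F$ lives on a complex manifold and $\xi$ is a holomorphic function on it, then the complex of vanishing cycles $(R\Gamma_{\Re\xi\ge0}\mathcal F)|_{\xi=0}$ lies in $\pD^{\ge k}$.
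\end{enumerate}
\end{fact}

For (1) and (2), see \cite[4.2.4, 4.1.2]{BBD}. For (3), see \cite[\S8.6, Ex.~VIII.13, Cor.~10.3.13]{KS}.

Put $T=\G_m^n$, and for $a\in\C^n$ let $\rho_a=(a\cdot z,w):X\to\C\times T$. We write $\mathcal C$ for the pull-back of $Rw_*\Q_X$ to any product having $T$ as a factor. The next proof adapts the exactness argument for Brylinski's Radon transform \cite{B}.

\begin{lem}\label{lem:radon}
For each $m\ge1$ there is an algebraic set $S\subset\C^n$ of dimension less than $m$ with the following property. For every $a\notin S$ there is a distinguished triangle on $\C\times T$
\[
\mathcal C\to R\rho_{a*}\Q_X\to\Nc_a\xrightarrow{+1},\qquad\Nc_a\in\pD^{\ge m}.
\]
\end{lem}

\begin{proof}
Let $g=([1:z],w):X\to\PP^n\times T$. We first check that $Rg_*\Q\in\pD^{\ge n}$. The stalk of $\Hc^j\DD Rg_*\Q$ at $y$ is $H_c^{j+2d}(g^{-1}(y))$. If it is non-zero and the fibre has dimension $e$, then $-j\ge2(d-e)$. By nondegeneracy $d-e\ge n$. The points with fibre of dimension $e$ form a set of dimension at most $d-e\le-j-n$, as required.

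Let $A=\C^n\setminus\{0\}$ and $Y=\C\times T\times A$, with coordinates $(s,w,a)$. Let $q$ and $\pi$ be the projections of $\PP^n\times Y$ to $\PP^n\times T$ and to $Y$. By Fact~\ref{fact:perv}(1), $\mathcal P=q^*Rg_*\Q$ lies in $\pD^{\ge2n+1}$. Let $H\subset\PP^n\times Y$ be the hypersurface $\sum_{j\ge1}a_jx_j=sx_0$, and let $H^c$ be its complement. Since $\pi$ is proper, there is a triangle
\[
R\pi_*\mathcal P\to R(\pi|_H)_*(\mathcal P|_H)\to\Nc\xrightarrow{+1},\qquad \Nc=R(\pi|_{H^c})_!(\mathcal P|_{H^c})[1].
\]
The first term is $\mathcal C$, by proper base change. The morphism $\pi|_{H^c}$ is affine, so $\Nc\in\pD^{\ge2n}$ by Fact~\ref{fact:perv}(2).

The morphism $q|_H$ is smooth, because $H$ is open in a vector bundle over $\PP^n\times T$. Its fibre product with $g$ is $\{(p,s,a):s=a\cdot z(p)\}\cong X\times A$. By smooth base change, the middle term is therefore $R\rho_*\Q_{X\times A}$, where $\rho(p,a)=(\rho_a(p),a)$.

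Let $i_a:\C\times T\to Y$ be the inclusion of the fibre over $a$, and apply the functor $i_a^![2n]$. It commutes with $R\rho_*$ by base change. On complexes pulled back along a projection with fibre $A$, it is ordinary restriction. We obtain the triangle of the statement, with $\Nc_a=i_a^!\Nc[2n]$.

Finally, $\DD\Nc_a=i_a^*\mathcal M$, where $\mathcal M=(\DD\Nc)[-2n]\in\pD^{\le0}$. The support of $\Hc^j\mathcal M$ has dimension at most $-j$. So the points $a$ over which its fibre has dimension greater than $-j-m$ lie in an algebraic set of dimension less than $m$. Let $S$ be the union of $\{0\}$ and these finitely many sets. For $a\notin S$ we have $\DD\Nc_a\in\pD^{\le-m}$.
\end{proof}

\subsection{A topological argument}\label{sub:morse}

We now apply Morse theory to $a\cdot\mu$, in the spirit of Simpson's Lefschetz theorem for holomorphic one-forms \cite{Si}.

\begin{lem}\label{lem:morse}
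Let $S$ be as in Lemma~\ref{lem:radon}, and let $a\in\R^n\setminus S$ have $\Q$-linearly independent entries. Then $H^j(X,\{a\cdot\mu<c\})=0$ for all $c\in\R$ and $j<m$.
\end{lem}

\begin{proof}
Put $f=a\cdot\mu$, $s=a\cdot z$ and $\eta=\sum a_j\eta_j$. Then $df=\Re\eta$, and $f=\varphi\circ\rho_a$, where $\varphi(s,w)=\Re s-a\cdot\Log w$.

\emph{Step 1: reduction to one level.} Choose $c_1<\dots<c_l$, including the given level, so that $f$ is a trivial fibration over each complementary interval. Put $c_{l+1}=+\infty$. By triviality and excision, $H^j(\{f<c_{k+1}\},\{f<c_k\})\cong M^j_{c_k}$, where
\[
M_c^j=\varinjlim_{\varepsilon\to0}H^j\bigl(f^{-1}(c-\varepsilon,c+\varepsilon),f^{-1}(c-\varepsilon,c)\bigr).
\]
By the exact sequences of triples, it suffices to show that $M_c^j=0$ for all $c$ and all $j<m$.

\emph{Step 2: compactification.} By resolution of singularities, $X$ is open in a smooth projective variety $\bar X$ whose boundary $\partial X=\bar X\setminus X$ is a normal crossings divisor, and on which $s,w_1,\dots,w_n$ extend to morphisms to $\PP^1$. Let $U\supset X$ be the open set where $s\ne\infty$ and all $w_j\ne0,\infty$. Then $\rho_a$ extends to a proper morphism $\bar\rho:U\to\C\times T$.

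Call $p\in\bar X$ \emph{regular} if near $p$ there is a holomorphic vector field $\theta$, tangent to each component of $\partial X$, with $\eta(\theta)=1$ on $X$. We claim that every $p\notin U$ is regular. Take local coordinates at $p$ in which $\partial X$ is $x_1\cdots x_r=0$. Each $w_j$ is a unit times a Laurent monomial $\prod_kx_k^{\nu_{jk}}$. Put $\theta_k=x_k\,\partial/\partial x_k$ for $k\le r$.
\begin{itemize}
\item If $s(p)=\infty$, then $s$ is a unit times $x^{-e}$, with all $e_k\ge0$ and some $e_k>0$. For this $k$, the function $\eta(\theta_k)$ is also a unit times $x^{-e}$.
\item If $s(p)\ne\infty$, then some $\nu_{jk}$ is non-zero. For this $k$, the function $\eta(\theta_k)$ is holomorphic, with value $-\sum_ja_j\nu_{jk}$ at $p$. This is non-zero by the assumption on $a$.
\end{itemize}
In both cases $\theta=\theta_k/\eta(\theta_k)$ works.

The set $\Sigma$ of the non-regular points is closed in $\bar X$, so it is compact. It is contained in $U$, where it is the zero set of the algebraic section $\eta$ of $\Omega^1(\log\partial X)$. Hence $\bar\rho(\Sigma)$ is a compact algebraic subset of the affine variety $\C\times T$, and so it is \emph{finite}.

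\emph{Step 3: regular points do not contribute.} Let $\gamma:X\to\bar X\times\R$ be the map $p\mapsto(p,f(p))$, let $t$ be the coordinate on $\R$, and put
\[
\Phi=(R\Gamma_{t\ge c}R\gamma_*\Q_X)|_{\bar X\times\{c\}}.
\]
Since $\bar X$ is compact, $M_c^j=H^j(\bar X;\Phi)$.

Let $p$ be regular, and let $\psi_\tau$ be the local flow of $\theta$ for real time $\tau$. It preserves $X$, and $f\circ\psi_\tau=f+\tau$. The map $(p',t)\mapsto(\psi_{t-c}(p'),t)$ is a homeomorphism near $(p,c)$ which preserves $t$ and carries $f^{-1}(c)\times\R$ onto $\gamma(X)$. So the stalk cohomology of $\Phi$ at $p$ is a direct limit of groups of the form
\[
H^*\bigl(N\times(c-\varepsilon,c+\varepsilon),\,N\times(c-\varepsilon,c)\bigr)=0,
\]
with $N$ open in $f^{-1}(c)$. Thus $\Phi$ is supported on $\Sigma\subset U$.

\emph{Step 4: the remaining points.} On $U$ the function $f$ extends continuously to $\bar f=\varphi\circ\bar\rho$. So $\Phi|_U$ is the extension by zero of $(R\Gamma_{\bar f\ge c}R\iota_*\Q_X)|_{\bar f=c}$, where $\iota:X\to U$ is the inclusion. By proper base change, its direct image under $\bar\rho$ is
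\[
\Psi=(R\Gamma_{\varphi\ge c}R\rho_{a*}\Q_X)|_{\varphi=c}.
\]
By Steps 2 and 3, $\Psi$ has finite support and $M_c^j=\bigoplus_y(\Hc^j\Psi)_y$.

The map $(s,w)\mapsto(s-a\cdot\Log w,w)$ is a homeomorphism over $T$ which turns $\varphi$ into $\Re s$. As $\mathcal C$ is pulled back from $T$, it follows that $(R\Gamma_{\varphi\ge c}\mathcal C)|_{\varphi=c}=0$. Lemma~\ref{lem:radon} now gives $\Psi\cong(R\Gamma_{\varphi\ge c}\Nc_a)|_{\varphi=c}$.

Near a point $y$ of the support we can write $\varphi-c=\Re\xi$, with $\xi$ holomorphic and $\xi(y)=0$. By Fact~\ref{fact:perv}(3), $\Psi|_{\xi=0}\in\pD^{\ge m}$ near $y$. There this complex is supported at $y$ alone, so $(\Hc^j\Psi)_y=0$ for $j<m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lef}]
Let $M$ be an integer $k\times n$ matrix of rank $k\ge1$. With the morphism $M\cdot(z,w)$, the variety $X$ is again nondegenerate, and $\mu$ is replaced by $M\mu$. Let $S_M\subset\C^k$ be the corresponding set from Lemma~\ref{lem:radon}, and put $S_m=\{0\}\cup\bigcup_M M^{\mathsf t}S_M$.

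Every non-zero $a\in\R^n$ is $M^{\mathsf t}a'$ for some such $M$, where $a'$ is a $\Z$-basis of the group generated by the entries of $a$. Then $a\cdot\mu=a'\cdot M\mu$. If $a\notin S_m$, then $a'\notin S_M$, and Lemma~\ref{lem:morse} applies.
\end{proof}

This finishes the proofs of Theorems~\ref{thm:geom} and~\ref{thm:circle}.

\section{Solutions that respect the order}\label{sec:order}

\begin{prop}\label{prop:ordered}
Each of the four operations, when applicable to an ordered stage, can be performed so that the new stage is ordered.
\end{prop}

The work lies in \textsc{sol}. Fix a full ordered stage and a perfectly rotund $V\subset\G^n$ over $K=R(i)$. For a real closed $R'\supset R$, call a point $(z,w)\in V(R'(i))$ \emph{compatible} if it is generic in $V$ over $K$ and
\begin{equation}\label{eq:comp}
\sgn(a\cdot\Re z-d)=\sgn(|w|^a-E(d))\qquad\text{for all }a\in\Z^n,\ d\in R.
\end{equation}
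We find a compatible point by compactness, as is done for curves in \cite[\S12.2]{M}. We then deform it into a point of kind (a) or (b).

\subsection{Existence of compatible points}

Finitely many conditions \eqref{eq:comp} compare two hyperplane arrangements with the same linear parts.

\begin{lem}\label{lem:arr}
Let $a_1,\dots,a_N$ span $\R^n$, and let $d,d'\in\R^N$. Suppose that the maps $x\mapsto(\sgn(a_k\cdot x-d_k))_k$ and $x\mapsto(\sgn(a_k\cdot x-d'_k))_k$ have the same image. Then there is a continuous $h:\R^n\to\R^n$ such that $h(x)-x$ is bounded and
\[
\sgn(a_k\cdot h(x)-d'_k)=\sgn(a_k\cdot x-d_k)\qquad\text{for all $x$ and $k$.}
\]
\end{lem}

\begin{proof}
The signs of $t$ and of the forms $a_k\cdot x-d_kt$ divide the half-space $t\ge0$ of $\R^{n+1}$ into a fan of pointed, relatively open cones. The same holds for $d'$. The two fans realise the same sign vectors, and they coincide on $t=0$. Sign vectors determine the face relation, so matching them gives an isomorphism $C\mapsto C'$ of the face posets.

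For each non-zero cone choose $v_C\in C$ and $v'_C\in C'$. Take both on $t=1$ if $t>0$ on $C$, and take them equal otherwise. The vectors $v_C$, for $C$ in a chain of faces, span the simplicial cones of a barycentric subdivision. So $v_C\mapsto v'_C$ extends to a continuous map which is linear on each simplicial cone. It preserves $t$ and sends $C$ into $C'$. Let $h$ be its restriction to $t=1$. Then $h(x)-x$ is a convex combination of the finitely many vectors $v'_C-v_C$.
\end{proof}

\begin{lem}\label{lem:exists}
There is a compatible point.
\end{lem}

\begin{proof}
By compactness, it suffices to find a point of $V(K)$ which lies outside a given proper Zariski closed subset and satisfies \eqref{eq:comp} for finitely many pairs $(a_k,d_k)$. We may assume that the $a_k$ span $\Q^n$. Put $e_k=E(d_k)$.

By Lemma~\ref{lem:ax}, there are polynomials $P_1,\dots,P_n,Q$ over $K$ such that the subset $X=\{P_1=\dots=P_n=0,\ Q\ne0\}$ of $\G^n$ is open in $V$, avoids the given closed subset, and has the following property:
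\begin{enumerate}
\item[(i)] $X\ne\emptyset$, and $dP_1\wedge\dots\wedge dP_n\wedge\eta_1\wedge\dots\wedge\eta_n$ vanishes nowhere on $X$.
\end{enumerate}
Since $E:R\to R_{>0}$ is an isomorphism of ordered groups, we also have:
\begin{enumerate}
\item[(ii)] all $e_k>0$, and the sign vectors $(\sgn(a_k\cdot x-d_k))_k$ for $x\in R^n$ are exactly the sign vectors $(\sgn(v^{a_k}-e_k))_k$ for $v\in R_{>0}^n$.
\end{enumerate}
We claim that (i) and (ii) imply the existence of $(z,w)\in X$ with
\[
\sgn(a_k\cdot\Re z-d_k)=\sgn(|w|^{a_k}-e_k)\qquad\text{for all }k.
\]
Fix the $a_k$ and the degrees of the polynomials. Quantifying over the $d_k$, the $e_k$, and the real and imaginary parts of the coefficients, the claim becomes a sentence in the language of ordered fields. By Tarski's theorem, it is enough to prove it for $R=\R$.

There, (i) says that each component of $X$ is nondegenerate. By (ii), Lemma~\ref{lem:arr} applies with $d'_k=\log e_k$ and gives a map $h$. Theorem~\ref{thm:geom}, with $u=\Re z-h(\Re z)$, gives a point of $X$ with $\Log w=h(\Re z)$. This point has the required signs.
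\end{proof}

\subsection{Deforming compatible points}

For a compatible point $p=(z,w)$, put
\[
\Lambda(p)=\{a\in\Z^n:a\cdot\Re z\in R\}.
\]
The quotient $\Z^n/\Lambda(p)$ is torsion-free.

We deform $p$ by Taylor expansion. Let $t$ be a finite tuple of variables. Order $R'[[t]]$ lexicographically, so that series without constant term are infinitesimal over $R'$, and embed it in a real closed field. Let $\partial=(\partial_1,\dots,\partial_r)$ be commuting $K$-derivations of $K(p)$, and let $\tau_1,\dots,\tau_r$ be linear forms in $t$ over $\Q(i)$. Then
\[
g\mapsto g^*=\sum_{k\in\mathbb N^r}\frac{\partial^kg}{k!}\,\tau^k
\]
is a $K$-embedding of $K(p)$ into $R'(i)[[t]]$. So $p^*$ is again generic in $V$ over $K$.

The series $\Re z^*$ and $|w^*|$ have constant terms $\Re z$ and $|w|$. Therefore $\Lambda(p^*)\subset\Lambda(p)$, and $p^*$ satisfies \eqref{eq:comp} for every pair $(a,d)$ with $a\cdot\Re z\ne d$.

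\begin{lem}\label{lem:deform}
If $p$ is compatible and $0<\rank\Lambda(p)<n$, there is a compatible point $p^*$ with $\rank\Lambda(p^*)<\rank\Lambda(p)$.
\end{lem}

\begin{proof}
Write $\Lambda=\Lambda(p)$. By perfect rotundity, the field $L=K(a\cdot z,w^a:a\in\Lambda)$ has transcendence degree greater than $\rank\Lambda$ over $K$. So it has a non-zero $K$-derivation $\partial$ with
\[
\partial(w^a)=w^a\,\partial(a\cdot z)\qquad(a\in\Lambda),
\]
since these amount to $\rank\Lambda$ linear conditions. As $\partial\ne0$, we have $\partial(a_0\cdot z)\ne0$ for some $a_0\in\Lambda$. Rescale $\partial$ so that $\partial(a_0\cdot z)=1$, extend it to $K(p)$, and form $p^*$ with one variable $\tau=t$.

The embedding turns $\partial$ into $d/dt$. Hence for $a\in\Lambda$ we have the identity of formal series $(w^*)^a=w^a\exp(a\cdot z^*-a\cdot z)$. Put $d=a\cdot\Re z\in R$, so that $|w|^a=E(d)$ by \eqref{eq:comp}. Taking moduli gives
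\[
|w^*|^a=E(d)\exp(a\cdot\Re z^*-d).
\]
For a series $\varepsilon$ without constant term, $\exp(\varepsilon)-1$ has the sign of $\varepsilon$. So \eqref{eq:comp} holds for these remaining pairs $(a,d)$ too, and $p^*$ is compatible.

Finally, the coefficient of $t$ in $a_0\cdot\Re z^*$ is $1$. No non-zero multiple of $a_0$ lies in $\Lambda(p^*)$, so the rank has dropped.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ordered}]
We must ensure \eqref{eq:order}, which puts no condition on imaginary pairs.

For \textsc{domain} with $u\in R$, the function $E$ carries the cut of $u$ in $D\cap R$ to a cut in $E(D\cap R)$. By compactness, this cut is realised in an extension by a positive $v$ transcendental over $R$. Then \eqref{eq:order} holds, because $D\cap R$ is divisible. The case of \textsc{image} is symmetric. For \textsc{trans}, take $u$ and $v$ algebraically independent and larger than every element of $R$.

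For \textsc{sol}, Lemmas~\ref{lem:exists} and~\ref{lem:deform} give a compatible point $p$ such that $\Lambda(p)$ is $\Z^n$ or $0$. If $\Lambda(p)=\Z^n$, then $p$ is of kind (b), and only imaginary pairs are adjoined.

If $\Lambda(p)=0$, choose a transcendence basis $c_1,\dots,c_n$ of $K(p)$ over $K$. Form $p^*$ with $\partial_j=\partial/\partial c_j$ and $\tau_j=t_j+it_{n+j}$. Since $a\cdot\Re z\ne d$ whenever $a\ne0$, the point $p^*$ is compatible. The elements $c_j^*=c_j+t_j+it_{n+j}$ and their conjugates are algebraically independent over $K$. So $p^*$ is of kind (a), and \eqref{eq:comp} is exactly \eqref{eq:order}.
\end{proof}

\section{The top of the tower is a Zilber field}\label{sec:proof}

By Propositions~\ref{prop:sp}, \ref{prop:sec} and~\ref{prop:ccp}, the top of a tower is a Zilber field whenever it is closed. By construction, $\sigma$ is an involution of it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
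Let $\kappa$ be the exponential transcendence degree of $K_E$. Start with an initial stage and close it. Then, for each ordinal below $\kappa$, apply \textsc{trans} and close again, taking unions at limits. By Proposition~\ref{prop:ordered}, all the operations can be performed while keeping the stages ordered.

The top is a closed ordered stage. So it is a Zilber field with an involution, and its exponential is an isomorphism of ordered groups $R\to R_{>0}$. Its exponential transcendence degree is $\kappa$ by Proposition~\ref{prop:sp}. By Fact~\ref{fact:cat} it is isomorphic to $K_E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
We build a tower inside $R(i)$, starting from the given $\omega$ and ignoring monotonicity. As long as a stage has $|R_\alpha|<|R|$, the field $R$ has infinite transcendence degree over $R_\alpha$. So \textsc{domain} and \textsc{image} can be performed inside $R(i)$, and \textsc{trans} can be performed with any prescribed $u\in R\setminus R_\alpha$.

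For \textsc{sol}, send a transcendence basis of $K_\alpha(V)$ to $n$ elements of $R(i)$ whose real and imaginary parts are algebraically independent over $R_\alpha$. This extends to a $K_\alpha$-embedding of $K_\alpha(V)$ into $R(i)$, which gives a point of kind (a).

Enumerate $R$ as $(r_\beta)_{\beta<|R|}$, and close the initial stage. For each $\beta$ in turn, if $r_\beta$ is not in the current stage, apply \textsc{trans} with $u=r_\beta$ and close again. The stage reached after treating $r_\beta$ has cardinality at most $|\beta|+\aleph_0<|R|$, so the construction can continue. The union is a closed stage with underlying field $R(i)$ and kernel $i\omega\Z$.
\end{proof}

\section{Further results}\label{sec:further}

Theorem~\ref{thm:any} determines the fixed fields and the number of the involutions in every uncountable cardinality.

\begin{cor}
Let $K_E$ be a Zilber field of uncountable cardinality $\kappa$. Up to isomorphism, the fixed fields of its involutions are exactly the real closed fields of cardinality $\kappa$. The automorphism group of $K_E$ has exactly $2^\kappa$ conjugacy classes of involutions.
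\end{cor}

\begin{proof}
Fixed fields of involutions are real closed by the Artin--Schreier theorem, and the converse follows from Theorem~\ref{thm:any} and Fact~\ref{fact:cat}. Conjugate involutions have isomorphic fixed fields. The theory of real closed fields is countable and unstable, so it has $2^\kappa$ non-isomorphic models of cardinality $\kappa$ \cite[Ch.~VIII]{She}. This gives at least $2^\kappa$ classes, and there are only $2^\kappa$ maps $K\to K$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} A.~Agrachev and A.~Lerario, \emph{Systems of quadratic inequalities}, Proc. Lond. Math. Soc. 105 (2012).

\bibitem{As} V.~Aslanyan, \emph{Modular Existential Closedness}, arXiv:2610.35409.

\bibitem{Ax} J.~Ax, \emph{On Schanuel's conjectures}, Ann. of Math. 93 (1971), 252--268.

\bibitem{BK} M.~Bays and J.~Kirby, \emph{Pseudo-exponential maps, variants, and quasiminimality}, Algebra Number Theory 12 (2018).

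\bibitem{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem{BM} W.~D.~Brownawell and D.~Masser, \emph{Zero estimates with moving targets}, J. Lond. Math. Soc. 95 (2017).

\bibitem{B} J.-L.~Brylinski, \emph{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque 140--141 (1986).

\bibitem{vdD} L.~van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{G} F.~Gallinaro, \emph{Exponential sums equations and tropical geometry}, Selecta Math. 29 (2023).

\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem{K1} J.~Kirby, \emph{Exponential algebraicity in exponential fields}, Bull. Lond. Math. Soc. 42 (2010).

\bibitem{K2} J.~Kirby, \emph{A note on the axioms for Zilber's pseudo-exponential fields}, Notre Dame J. Form. Log. 54 (2013).

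\bibitem{K3} J.~Kirby, \emph{Blurred complex exponentiation}, Selecta Math. 25 (2019).

\bibitem{KMO} J.~Kirby, A.~Macintyre and A.~Onshuus, \emph{The algebraic numbers definable in various exponential fields}, J. Inst. Math. Jussieu 11 (2012).

\bibitem{M} V.~Mantova, \emph{Involutions on Zilber fields}, arXiv:1109.6155, draft of May 2013. Announced in Rend. Lincei Mat. Appl. 22 (2011), 237--244.

\bibitem{MM} V.~Mantova and D.~Masser, \emph{Polynomial-exponential equations -- some new cases of solvability}, Proc. Lond. Math. Soc. 129 (2024).

\bibitem{She} S.~Shelah, \emph{Classification theory and the number of non-isomorphic models}, 2nd ed., North-Holland, 1990.

\bibitem{Sh} A.~C.~Shkop, \emph{Real closed exponential subfields of pseudoexponential fields}, arXiv:1112.4784.

\bibitem{Si} C.~Simpson, \emph{Lefschetz theorems for the integral leaves of a holomorphic one-form}, Compositio Math. 87 (1993).

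\bibitem{W} A.~J.~Wilkie, \emph{Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function}, J. Amer. Math. Soc. 9 (1996).

\bibitem{Z} B.~Zilber, \emph{Pseudo-exponentiation on algebraically closed fields of characteristic zero}, Ann. Pure Appl. Logic 132 (2005).

\end{thebibliography}

\end{document}
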